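# Quantitative Invertibility of Random Matrices: the Sharp Dependence on the Shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n=M+N_n$, where $M$ is an arbitrary complex $n\times n$ matrix and $N_n$ has i.i.d. complex entries of mean $0$ and variance $1$. Put $\Lambda=\sqrt n+\|M\|/\sqrt n$. We prove that, up to logarithmic factors and an additive error $n^{-A}$ with $A$ arbitrary,
$$\Pr(s_n(M_n)\le\eta)\ \le\ \max_{k\ge1}\,n^{-k(k-1)/4}\min\{1,\eta\Lambda^k\},$$
and that for random signs this is the true worst case over shifts of a given norm. This goes beyond earlier work in two respects.

- For polynomially bounded $M$, it gives the exact exponent in the smoothed analysis of the least singular value. This closes the gap between the bound of Tao and Vu and the example of Jain, Sah, and Sawhney.
- A version of the bound holds for probabilities down to $\exp(-n^{1/10})$, with no condition on $\|M\|$. It replaces the power $\log(1/\alpha)/\log n$ of $\|M\|$ in a theorem of Jain by its square root.

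The proof attaches a chain of rational subspaces to a kernel vector and shows that the dimension drops at every step.

## 1. Introduction

Write $s_1(M_n)\ge\dots\ge s_n(M_n)$ for the singular values of an $n\times n$ complex matrix $M_n$. The last of these,
$$s_n(M_n)=\min_{\|x\|_2=1}\|M_nx\|_2,$$
is the distance from $M_n$ to the singular matrices. Our subject is the size of $\Pr(s_n(M_n)\le\eta)$ when $M_n$ is random.

For i.i.d. centered real entries of variance $1$, this probability is well understood. Edelman [2] computed it in the Gaussian case. For subgaussian entries, Rudelson and Vershynin [9] bounded it by $O(\sqrt n\,\eta)+e^{-\Omega(n)}$, and Sah, Sahasrabudhe, and Sawhney [10] found its asymptotics. Livshyts, Tikhomirov, and Vershynin [7] extended the bound of [9] to real matrices with independent, uniformly anti-concentrated entries and expected squared Hilbert–Schmidt norm $O(n^2)$.

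### 1.1 Smoothed analysis with discrete noise

In smoothed analysis one takes $M_n=M+N_n$. Here $M$ is deterministic and possibly very large, and the entries of $N_n$ are independent copies of a variable $\xi$ with mean $0$ and variance $1$. For real Gaussian noise the bound $O(\sqrt n\,\eta)$ holds for every real $M$ [11], and the same is true for a broad class of continuous distributions [19].

For discrete noise the norm of $M$ matters. Tao and Vu [15] showed that for all $A,C>0$ there is a $B$ such that
$$\sup_{\|M\|\le n^C}\Pr\big(s_n(M_n)\le n^{-B}\big)\le n^{-A+o(1)}.\tag{1}$$
In [17] they obtained $B=(2A+1)C$ for subgaussian $\xi$ and $C\ge1/2$. Jain [5] went beyond the polynomial range. For $\|M\|,\alpha^{-1}\le2^{n^{0.001}}$, his theorem gives
$$\Pr\Big(s_n(M_n)\le\big(C_\xi(\|M\|+\sqrt n)\alpha^{-1}n^2\big)^{-300\log(1/\alpha)/\log n}\Big)=O(\alpha).\tag{2}$$

Jain, Sah, and Sawhney [6] recovered the bound of [9] for real $M$ having $\Omega(n)$ singular values of size $O(\sqrt n)$. They also showed, using $M=\operatorname{diag}(L,\dots,L,0)$ and lazy signs, that (1) can require $B=\Omega(C\sqrt A)$.

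To our knowledge, the gap between $C\sqrt A$ and $CA$ has remained open. Tikhomirov's survey [20] gives an account of the question. The precision we aim for in Theorem 1.2 follows our recollection of an open problem posed there.

### 1.2 Our results

**Theorem 1.1.** *Let $\xi$ be a complex random variable with mean $0$ and variance $1$. Let $n\ge n_0(\xi)$ and $\log^2n\le H\le n^{1/10}$. For any $n\times n$ complex matrix $M$, put $\Lambda=\sqrt n+\|M\|/\sqrt n$. Then for all $\eta\ge0$,*
$$\Pr(s_n(M+N_n)\le\eta)\le H^3\max_{k\ge1}\Big(\frac{H^8}{n}\Big)^{k(k-1)/4}\min\{1,\eta\Lambda^k\}+e^{-H}.$$

Here and below $k$ is an integer. The bound is sharp for bounded lattice distributions, including random signs.

**Theorem 1.2.** *Suppose in addition that $\xi$ is bounded and takes values in $\delta\mathbb Z$ for some $\delta>0$. For $L,\eta\ge0$, put*
$$\Psi=\max_{k\ge1}\,n^{-k(k-1)/4}\min\big\{1,\ \eta\,(\sqrt n+L/\sqrt n)^k\big\}.$$
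*For every $A>0$ there is a constant $C_A=C_A(\xi)$ such that, for $n\ge C_A$ and all $L,\eta\ge 0$,*
$$C_A^{-1}\Psi-n^{-A}\ \le\ \sup_{\|M\|\le L}\Pr(s_n(M_n)\le\eta)\ \le\ (\log n)^{C_A}\Psi+n^{-A}.$$
*The upper bound holds for every $\xi$ in Theorem 1.1.*

**Corollary 1.3.** *Let $\xi$, $n$ and $\Lambda$ be as in Theorem 1.1.*

*(i) For fixed $A>0$ and $C\ge1$, the bound (1) holds whenever*
$$B\ge B^*:=A+\max\Big\{k\big(C-\tfrac12\big)-\tfrac{k(k-1)}4:\ k\ge1,\ k(k-1)<4A\Big\}.$$
*For $\xi$ as in Theorem 1.2, it fails whenever $B<B^*$.*

*(ii) For every $M$ and every $\alpha\in[e^{-n^{1/10}},1/n]$,*
$$\Pr\Big(s_n(M_n)\le\alpha\,\Lambda^{-8\sqrt{\log(1/\alpha)/\log n}}\Big)\le2\alpha .$$

*(iii) If $\|M\|\le n^C$ with $C\ge1$, then $\Pr(s_n(M_n)\le\eta)\le n^{5C^2}\eta+e^{-n^{1/10}}$ for all $\eta\ge0$.*

**Remark 1.4.** (1) The optimal exponent has two regimes:
$$B^*=2C\sqrt A+O(C)\quad\text{if }A\le C^2,\qquad B^*=A+C^2+O(C)\quad\text{if }A\ge C^2.$$

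(2) Part (ii) implies (2) for $\alpha\le1/n$. Some upper bound on $\alpha$ has to be understood in (2): the term $k=1$ in Theorem 1.2 rules out (2) for $\alpha=n^{-1/600}$ and large $\|M\|$.

(3) If $L\le n$, then $\Psi\le4\sqrt n\,\eta$. So the bound $\sqrt n\,\eta$ persists, up to logarithms and the additive error, for all shifts of norm at most $n$.

(4) We do not obtain an additive error $e^{-\Omega(n)}$, and we do not remove the logarithms. For the special real shifts covered by [6, 7, 9], those results remain stronger.

**Discussion.** The arguments of [5, 15, 17] follow the concentration function of a vector through a sequence of radii, each a power of $\|M\|$ larger than the last. Every step gains a fixed power of $n$. We show that the $j$th step from the end gains about $n^{j/2}$. The total exponent is therefore quadratic in the number of steps.

Two further points are needed to get the exact answer. We normalize kernel vectors in $\ell^1$, which treats localized and delocalized vectors together. We also replace the union bound over rows, which would cost a factor $n$, by a weighted average with weights coming from volume sampling [1]. For continuous distributions, that loss was avoided by a different method in [19].

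### 1.3 An inverse Littlewood–Offord theorem for rational subspaces

Fix a constant $K\ge1$, to be chosen in Section 2, and put $m=2\sqrt{KH}$. For $v\in\mathbb C^n$ and $\theta\in\mathbb C$, write
$$\operatorname{Re}(\theta v)=p(\theta)+f(\theta),\qquad p(\theta)\in\mathbb Z^n,\quad f(\theta)\in[-\tfrac12,\tfrac12)^n.$$
For $r>0$ define
$$S_r=\{\theta:|\theta|\le1/r,\ \|f(\theta)\|_2\le m\},\qquad\varphi_r(v)=r^2\operatorname{area}(S_r)\le\pi.$$
Such sublevel sets control small ball probabilities, as in Halász [4]. For $I\subseteq[n]$, let
$$W_r=W_r(v,I)=\operatorname{span}_{\mathbb R}\{p(\theta)_I:\theta\in S_r\}\subseteq\mathbb R^I.$$
These spaces shrink as $r$ grows.

A subspace $W\subseteq\mathbb R^I$ is *rational* if it is spanned by integer vectors. Its *height* $h(W)$, in the sense of Schmidt [12], is the covolume of $W\cap\mathbb Z^I$ in $W$. We write $d(v,W)=\operatorname{dist}(v_I,W+iW)$.

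**Definition 1.5.** Let $t=\lceil C_1H\rceil$, where $C_1=C_1(K)$ is sufficiently large, and let $s=n/(3tH)$. A pair $(I,W)$ is *admissible* if $|I^c|\le n/(2H)$, the space $W\subseteq\mathbb R^I$ is rational of dimension at most $t$, and every nonzero vector of $W$ has at least $s$ nonzero coordinates.

**Theorem 1.6.** *Let $n\ge n_0(K)$ and $\log^2n\le H\le n^{1/10}$. If $\varphi_{r_0}(v)\ge e^{-2H}$, then there is a set $I$ such that $(I,W_r)$ is admissible for all $r\ge r_0$. Moreover, whenever $r\ge r_0$ and $k=\dim W_r\ge1$,*
$$\varphi_r(v)\le\frac{t^{k+1}}{h(W_r)\,\big(1+d(v,W_r)/r\big)}.\tag{3}$$

This takes the place of the progressions in [8, 16] and of the counting theorems in [3, 5]. The case $k=1$ is close in spirit to the least common denominator of [9].

**Organization.** Section 2 contains probabilistic tools. Section 3 constructs the extremal shifts and deduces Theorem 1.2 and Corollary 1.3 from Theorem 1.1. Section 4 proves Theorem 1.1, and Section 5 proves Theorem 1.6.

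**Notation.** The rows of $M_n$ are $X_1,\dots,X_n$, and $x\cdot v=\sum x_jv_j$. We write $v_I$ for the restriction of $v$ to $I$, and $(M_n)_G$ for the submatrix with rows in $G$. From now on, except when proving Corollary 1.3, $C$ and $c$ are positive constants that depend only on $\xi$ and may change between occurrences. We always take $n$, and hence $H$, sufficiently large.

## 2. Preliminaries

Let $\boldsymbol\xi$ be a vector of $n$ independent copies of $\xi$, and put
$$\rho_r(v)=\sup_{z\in\mathbb C}\Pr(|\boldsymbol\xi\cdot v-z|\le r).$$

**Lemma 2.1** ([5, Lemma 2.3]; see also [17]). *There is $c_0=c_0(\xi)\in(0,1)$ such that $\rho_{c_0}(v)\le1-c_0$ whenever $\|v\|_2=1$.*

Let $\xi'$ be an independent copy of $\xi$. Fix $K\ge1$ such that the event $|\xi-\xi'|/2\in[1/K,K]$ has probability at least $1/K$. On this event set $(a,b)=(\frac{\xi+\xi'}2,\frac{\xi-\xi'}2)$, and otherwise set $(a,b)=(\xi,0)$. If $\varepsilon$ is an independent random sign, then $a+\varepsilon b$ has the law of $\xi$, by exchangeability.

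We realize all copies of $\xi$ in this form. In particular $\boldsymbol\xi=(a_j+\varepsilon_jb_j)_j$, and we let $\mathcal F$ be the $\sigma$-algebra generated by the pairs $(a_j,b_j)$.

**Lemma 2.2.** *For $v\in\mathbb C^n$, $z\in\mathbb C$, $r>0$, and any $\mathcal F$-measurable $\omega\in[0,1]$,*
$$\mathbb E\big[\omega\,\mathbf 1\{|\boldsymbol\xi\cdot v-z|\le r\}\big]\le C\varphi_r(v)\,\mathbb E\omega+e^{-4H}.$$
*In particular, $\rho_r(v)\le C\varphi_r(v)+e^{-4H}$.*

*Proof.* Esseen's inequality in the plane [14, Lemma 7.17] gives
$$\Pr(|\boldsymbol\xi\cdot v-z|\le r\mid\mathcal F)\le Cr^2\int_{|\theta|\le1/(Kr)}\Pi(\theta)\,d\theta,\qquad\Pi(\theta)=\prod_j|\cos(\pi\operatorname{Re}(\theta b_jv_j))|.$$
Let $S'$ be the set of $\theta$ in this disc for which $\Pr(\theta b\in S_r\mid b\ne0)\ge1/2$. By Fubini's theorem, $\operatorname{area}(S')\le2K^2\operatorname{area}(S_r)$.

For every other $\theta$ in the disc we have $\Pr(\|f(\theta b)\|_2>m)\ge1/(2K)$. Since $\cos\pi x\le1-4x^2$ for $|x|\le1/2$, this gives
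$$\mathbb E\,\Pi(\theta)\le\exp\big(-4\,\mathbb E\|f(\theta b)\|_2^2\big)\le e^{-8H}.$$
Multiply Esseen's inequality by $\omega$ and take expectations, using $\Pi\le1$ on $S'$ and $\omega\le1$ elsewhere. ∎

**Lemma 2.3.** *Let $q=\lceil C_2H\rceil$, with $C_2=C_2(\xi)$ sufficiently large. Let $x\in\mathbb C^n$, and let $T$ be an $n\times n$ matrix with $\|T\|\le1$ and $\|T\|_{HS}^2\ge q$. Put $Y=\|T(x+\boldsymbol\xi)\|_2$. Then with probability at least $1-e^{-4H}$,*
$$Y^2\ge\tfrac14\mathbb E[Y^2\mid\mathcal F]\ge1.$$

*Proof.* If $T_j$ are the columns of $T$, then $\mathbb E[Y^2\mid\mathcal F]\ge K^{-2}\sum_j\mathbf 1\{b_j\ne0\}\|T_j\|_2^2$. By Chernoff's bound, this is at least $q/(2K^3)$ with probability at least $1-e^{-cq}$.

Given $\mathcal F$, the variable $Y$ is a convex $K$-Lipschitz function of the signs. By Talagrand's inequality [13], it deviates from its median by more than $u$ with probability at most $4e^{-u^2/(16K^2)}$. Hence the median is within $8K$ of $\mathbb E[Y^2\mid\mathcal F]^{1/2}$. On the preceding event, the conclusion therefore fails with conditional probability at most $4e^{-cq}$. ∎

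## 3. Warm-up: the extremal shifts

The construction below explains where the terms of $\Psi$ come from. It uses the Neumann series argument of [6], which in turn develops examples of Rudelson and of Tao and Vu [17]. We add a pigeonhole choice of the last diagonal entry. This handles random signs and all values of $\eta$.

*Proof of Theorem 1.2.* For the upper bound, take $H=\log^2n$ in Theorem 1.1. The terms with $k$ larger than some $k_0(A)$ contribute at most $n^{-A}/2$. The others contribute at most $(\log n)^{C_A}\Psi$.

For the lower bound, first let $L\le n$, so that $\Psi\le\min\{1,4\sqrt n\,\eta\}$. By [10, Theorem 1.2], for real subgaussian $\xi$ and all $\eta\geq 0$, the probability $\Pr(s_n(N_n)\le\eta)$ equals $1+o(1)$ times its Gaussian counterpart, up to an error $e^{-\Omega(n)}$. The Gaussian probability is $\Omega(\min\{1,\sqrt n\,\eta\})$ by [2]. So $M=0$ suffices.

Now let $L>n$ and $\eta>0$, and put $\Lambda=\sqrt n+L/\sqrt n\le2L/\sqrt n$. It is enough to match the $k$th term of $\Psi$ for each fixed $k$. Write
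$$N_n=\begin{pmatrix}N'&w\\u^T&Y_0\end{pmatrix},\qquad Y_j=u^T(N')^{j-1}w\quad(j\ge1).$$
For a constant $K_0\ge1$, we have $\|N'\|\le K_0\sqrt n$ with probability at least $0.9$ [9, Lemma 2.4]. Given such an $N'$, we have $\mathbb EY_j^2=\|(N')^{j-1}\|_{HS}^2\le(K_0\sqrt n)^{2j}$ for $j\ge1$. By Chebyshev's inequality, the event
$$\mathcal E=\{\|N'\|\le K_0\sqrt n\ \text{ and }\ |Y_j|\le2(2K_0\sqrt n)^j\text{ for all }j\ge0\}$$
has probability at least $1/2$. On $\mathcal E$,
$$Y:=Y_0-u^T(L+N')^{-1}w=\sum_{j\ge0}(-L)^{-j}Y_j\in[-4,4].$$

The terms with $j\ge k$ sum to $O_k(\Lambda^{-k})$. Since $Y_j\in\delta^{j+1}\mathbb Z$, the sum of the remaining terms takes $O_k(n^{k(k-1)/4})$ values. The values of $Y$ on $\mathcal E$ are thus covered by
$$O_k\big(n^{k(k-1)/4}(1+\eta^{-1}\Lambda^{-k})\big)$$
intervals of length $\eta$. Hence there is $y\in[-4,4]$ with
$$\Pr(\mathcal E\cap\{|Y-y|\le\eta\})\ge c_k\,n^{-k(k-1)/4}\min\{1,\eta\Lambda^k\}.$$
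Take $M=\operatorname{diag}(L,\dots,L,-y)$. Then $M_n$ maps $(-(L+N')^{-1}w,\,1)$ to $(0,\,Y-y)$, so $s_n(M_n)\le|Y-y|$. ∎

*Proof of Corollary 1.3.* For $L=n^C$ and $\eta=n^{-B}$, the $k$th term of $\Psi$ has order
$$n^{-k(k-1)/4-\max\{0,\,B-k(C-1/2)\}}.$$
This gives (i).

For the other parts take $H=n^{1/10}$. The $k$th term in Theorem 1.1 becomes $n^{3/10-k(k-1)/20}\min\{1,\eta\Lambda^k\}$.

In (ii), write $\alpha=n^{-A}$ with $A\ge1$. If $k(k-1)\ge26A$, the term is at most $\alpha$. Otherwise $k\le7\sqrt A$, and it is at most $n^{3/10}\alpha/\Lambda\le\alpha$.

In (iii) we have $\Lambda\le n^{C-0.45}$, and
$$0.3+k(C-0.4)-k^2/20\le0.3+5(C-0.4)^2\le5C^2.\qquad∎$$

## 4. Proof of Theorem 1.1

### 4.1 Regular vectors

Set
$$g=\kappa\sqrt{s/t},\qquad\gamma=H^4/\sqrt n<1,\qquad F(r)=\max_{k\ge1}\gamma^{k(k-1)/2}\min\{1,r\Lambda^k\},$$
where $\kappa=\kappa(\xi)>0$ is a small constant chosen below. Thus $g$ has order $\sqrt n/H^{3/2}$, and our goal is the bound $H^3F(\eta)+e^{-H}$.

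**Definition 4.1.** A vector $v\in\mathbb C^n$ is *regular* if the following hold for every admissible pair $(I,W)$.

(a) $\|v_I\|_2\ge\kappa\|v\|_2/\Lambda$.

(b) If $k=\dim W\ge1$ and $h(W)\le e^{2H}g^k$, then $\rho_r(v)\ge g^k/h(W)$ for all $r>\Lambda\,d(v,W)$.

Let $M_n'$ denote $M_n$ with one fixed row removed. The proof rests on two propositions.

**Proposition 4.2.** *With probability at least $1-e^{-4H}$, every nonzero $v\in\ker M_n'$ is regular.*

**Proposition 4.3.** *If $v$ is regular and $\|v\|_1=1$, then for all $r>0$,*
$$\varphi_r(v)\le e^{-2H}+CH(\log n)F(r).$$

### 4.2 Eliminating irregular vectors

We first count admissible pairs.

**Lemma 4.4.** *There is an absolute constant $C_3$ such that the following holds for $\kappa\le1/C_3$, $1\le k\le t$ and $D>0$. At most $(C_3\kappa D)^{n+1}$ admissible pairs have $\dim W=k$ and $h(W)\le Dg^k$.*

*Proof.* By Minkowski's second theorem, $W$ is spanned by integer vectors $w_1,\dots,w_k$ with
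$$\prod_j\|w_j\|_2\le k^{k/2}h(W)\le\kappa^kDs^{k/2}.$$
Admissibility gives $\|w_j\|_2\ge\sqrt s$. Choose integers $l_j\ge0$ with $2^{l_j}\le\|w_j\|_2/\sqrt s<2^{l_j+1}$. Then $2^{\sum l_j}\le\kappa^kD$.

The ball of radius $2^{l+1}\sqrt n$ contains at most $(C'2^l)^n$ points of $\mathbb Z^n$, with $C'$ absolute. Including the choice of $I$, the number of pairs is at most
$$2^n(C')^{kn}(\kappa^kD)^{n+1}\sum_{l_1,\dots,l_k\ge0}2^{-\sum l_j}\le\big((4C'\kappa)^kD\big)^{n+1}.$$
Take $C_3=4C'$. ∎

Let $\mathcal O$ be the event that $\|(M_n)_G\|\le3\sqrt n\,\Lambda$ for some set $G$ of at least $n-n/H$ rows. Then
$$\Pr(\mathcal O^c)\le2^{-n/H}.\tag{4}$$
Indeed, let $U_i$ be the minimum of $1$ and $(6Hn)^{-1}\sum_j|(N_n)_{ij}|^2$. Since $\mathbb E\sum U_i\le n/(6H)$, Chernoff's bound gives $\sum U_i\le n/H$ with probability at least $1-2^{-n/H}$. In that case $G=\{i:U_i<1\}$ is large enough, and $\|(N_n)_G\|_{HS}^2\le6n^2$.

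The next lemma bounds the chance that the kernel meets a set lying near a fixed subspace. The set need not be bounded, which is why no assumption on $\|M\|$ is required.

**Lemma 4.5.** *Let $E\subseteq\mathbb C^n$ be a complex subspace of dimension at most $n/H$, and let $\mathcal B$ be a set of vectors within distance $1/\Lambda$ of $E$. Suppose that $\lambda>0$ and $\beta\le1$ satisfy $\mathbb E\exp(-\lambda|\boldsymbol\xi\cdot v-z|^2)\le\beta$ for all $v\in\mathcal B$ and $z\in\mathbb C$. Then*
$$\Pr\big(\mathcal O\cap\{\mathcal B\cap\ker M_n'\ne\emptyset\}\big)\le e^{49\lambda n+o(n)}\beta^{\,n-3n/H}.$$

*Proof.* Let $P$ be the orthogonal projection onto $E$. Fix a dense sequence in $\mathcal B$, and a cover of the disc $\{|z|\le3\sqrt n\}$ by $O(n^3)$ open discs of diameter $1/n$.

Suppose that $\mathcal O$ holds and $v\in\mathcal B\cap\ker M_n'$. Take $G$ from $\mathcal O$ and discard the removed row. Among the functionals $x\mapsto X_i\cdot x$ on $E$, for $i\in G$, choose a basis of their span that has maximal volume. Let $R\subseteq G$ index it. Then $|R|\le n/H$. By Cramer's rule, each of these functionals is a combination of the basis with coefficients of modulus at most $1$.

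For $j\in R$ we have $|X_j\cdot Pv|=|X_j\cdot(Pv-v)|\le3\sqrt n$, so $X_j\cdot Pv$ lies in some disc $\Delta_j$ of the cover. Let $v'$ be the first member of the dense sequence with $X_j\cdot Pv'\in\Delta_j$ for all $j\in R$. Then $|X_i\cdot P(v'-v)|\le1$ for all $i\in G$, and so
$$\|(M_n)_Gv'\|_2=\|(M_n)_G(v'-v)\|_2\le\sqrt n+3\sqrt n\,\Lambda\cdot\frac2\Lambda=7\sqrt n.$$

There are $n^{O(n/H)}=e^{o(n)}$ choices of $(G,R,(\Delta_j))$, because $H\ge\log^2n$. For a fixed choice, $v'$ depends only on the rows in $R$. Condition on those rows. Since $|G\setminus R|\ge n-3n/H$, Markov's inequality gives
$$\Pr\Big(\sum_{i\in G\setminus R}|X_i\cdot v'|^2\le49n\Big)\le e^{49\lambda n}\beta^{\,n-3n/H}.$$
A union bound finishes the proof. ∎

*Proof of Proposition 4.2.* We work on $\mathcal O$.

If (a) fails for $I$, then a multiple of $v$ lies in
$$\mathcal B=\{u:\|u\|_2=1/\kappa,\ \|u_I\|_2\le1/\Lambda\}.$$
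By Lemma 2.1, we may apply Lemma 4.5 with $E=\mathbb C^{I^c}$, $\lambda=(\kappa/c_0)^2$ and $\beta=1-c_0/2$. There are $e^{o(n)}$ choices of $I$. For small $\kappa$, the total probability is at most $e^{-cn}$.

Suppose (b) fails for $(I,W)$ and $r$. Let $D$ be the integer power of $2$ with $D/2<h(W)/g^k\le D$. Then $D\le2e^{2H}$, and Lemma 4.4 forces $D\ge1/(C_3\kappa)$. Put $E=(W+iW)\oplus\mathbb C^{I^c}$, which has dimension at most $n/H$. The vector $v/r$ lies in
$$\mathcal B=\{u:\operatorname{dist}(u,E)\le1/\Lambda,\ \rho_1(u)\le2/D\},$$
a set that does not depend on $r$.

Tiling $\mathbb C$ by unit squares shows that $\mathbb E\exp(-|\boldsymbol\xi\cdot u-z|^2)\le C\rho_1(u)$. So Lemma 4.5 applies with $\lambda=1$ and $\beta=C/D$, which is at most $1$ for small $\kappa$. For given $k$ and $D$, the probability summed over all pairs is at most
$$(C_3\kappa D)^{n+1}e^{50n}(C/D)^{n-3n/H}\le(C\kappa)^nD^{4n/H}\le(Ce^{12}\kappa)^n.$$
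The constants here do not depend on $\kappa$, so we may fix $\kappa$ to make this at most $e^{-n}$. Sum over the $O(H^2)$ choices of $(k,D)$ and add (4). ∎

### 4.3 Anti-concentration of regular vectors

We start with the end of the chain, where the subspace is trivial.

**Lemma 4.6.** *Suppose that $\|v\|_1=1$, $\|v_I\|_2\ge\kappa\|v\|_2/\Lambda$ and $W_r(v,I)=\{0\}$. Then $\varphi_r(v)\le CH(\log n)\Lambda r$.*

*Proof.* The vector $v$ is a linear combination of any two of the three vectors $\operatorname{Re}(uv)$, $u^3=1$, with coefficients of modulus $2/\sqrt3$. So in any seminorm, at most one of the three is smaller than a third of $v$. We can therefore choose $u$ so that $x=\operatorname{Re}(uv)$ satisfies both $\|x\|_1\ge1/3$ and $\|x_I\|_2\ge\|v_I\|_2/3$.

For some $\sigma\in[n]$, the $\sigma$th largest number $\nu$ among the $|x_i|$ satisfies $\sigma\nu\ge c/\log n$. Let $\Sigma$ index the $\sigma$ largest coordinates. Since $\|v\|_2\ge\sqrt\sigma\,\nu$, we have $\|x_I\|_2\ge c\sqrt\sigma\,\nu/\Lambda$.

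Consider a line $\theta=\theta_0+\tau u$, $\tau\in\mathbb R$. Along it, $\operatorname{Re}(\theta v)=\operatorname{Re}(\theta_0v)+\tau x$. If $\theta\in S_r$, then $p(\theta)_I=0$, so $\|\operatorname{Re}(\theta v)_I\|_2\le m$. This confines $\tau$ to an interval $J$ of length
$$|J|\le\frac{2m}{\|x_I\|_2}\le\frac{Cm\Lambda}{\sqrt\sigma\,\nu}.$$

Also, if $\theta\in S_r$, then $|f_i(\theta)|\le2m/\sqrt\sigma$ for at least half of the $i\in\Sigma$. For a fixed $i\in\Sigma$, periodicity shows that this inequality holds on a subset of $J$ of measure at most $(4m/\sqrt\sigma)(|J|+1/\nu)$. Averaging over $i$, the line meets $S_r$ in measure at most
$$\frac{8m}{\sqrt\sigma}\Big(|J|+\frac1\nu\Big)\le\frac{Cm(m\Lambda+\sqrt\sigma)}{\sigma\nu}\le CH(\log n)\Lambda,$$
where we used $\sqrt\sigma\le\sqrt n\le\Lambda$. Now integrate over the parallel lines that meet the disc of radius $1/r$. ∎

*Proof of Proposition 4.3.* Put $r_0=r$. We may assume $\varphi_{r_0}(v)\ge e^{-2H}$, and we take $I$ from Theorem 1.6. Given $r_j$, write
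$$k_j=\dim W_{r_j},\qquad h_j=h(W_{r_j}),\qquad d_j=d(v,W_{r_j}),\qquad\phi_j=\varphi_{r_j}(v).$$
As long as $k_j\ge1$, set $r_{j+1}=\Lambda(r_j+d_j)$. We claim that
$$k_{j+1}<k_j\qquad\text{and}\qquad\phi_{j+1}\ge\gamma^{-k_j}(1+d_j/r_j)\,\phi_j.\tag{5}$$

By induction, $\phi_j\ge e^{-2H}$. So (3) gives $h_j\le e^{2H}t^{k_j+1}\le e^{2H}g^{k_j}$. Regularity now yields
$$\rho_{r_{j+1}}(v)\ge g^{k_j}/h_j\ge e^{-2H}.$$
The ratio $g/t^2$ has order $\sqrt H/\gamma$. Hence Lemma 2.2 gives
$$\phi_{j+1}\ge\frac{c\,g^{k_j}}{h_j}\ge\gamma^{-k_j}\,\frac{t^{k_j+1}}{h_j}.\tag{6}$$
Together with (3) at radius $r_j$, this proves the second part of (5). For the first part, recall that $W_{r_{j+1}}\subseteq W_{r_j}$. If the two spaces were equal, (6) would contradict (3) at radius $r_{j+1}$.

The process thus stops at some $\ell\ge0$ with $k_\ell=0$. Since $k_j\ge\ell-j$, we have $\sum_{j<\ell}k_j\ge\ell(\ell+1)/2$. Also $\prod_{j<\ell}(1+d_j/r_j)=r_\ell/(\Lambda^\ell r)\ge1$. Multiplying the inequalities (5), we obtain
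$$\varphi_r(v)\le\gamma^{\ell(\ell+1)/2}\cdot\frac{\Lambda^\ell r}{r_\ell}\,\phi_\ell.$$
The quantity $\Lambda^\ell r\phi_\ell/r_\ell$ is at most $\pi$. By Lemma 4.6, it is also at most $CH(\log n)\Lambda^{\ell+1}r$. So $\varphi_r(v)$ is at most $CH\log n$ times the term $k=\ell+1$ of $F(r)$. ∎

### 4.4 From kernel vectors to the least singular value

By Fubini's theorem, $M_n+\epsilon\,\mathrm{Id}$ is almost surely invertible for almost every $\epsilon>0$. The function $s_n$ is $1$-Lipschitz, and the desired bound is continuous in $\eta$ and $\Lambda$. We may therefore assume that $M_n$ is almost surely invertible and that $\eta>0$. We may also assume $\eta\le n^{-1/2}$, since otherwise $F(\eta)=1$.

Let $\mathcal G_i$ be generated by the rows other than the $i$th, together with the pairs $(a_j,b_j)$ of the $i$th row. Let $q$ be as in Lemma 2.3.

**Lemma 4.7.** *There are $\mathcal G_i$-measurable variables $\omega_i\in[0,1]$ with $\sum_i\mathbb E\omega_i=q$ for which the following holds with probability at least $1-2ne^{-4H}$. If $s_n(M_n)\le n^{-1/2}$, then every unit vector $y$ with $\|M_n^{-1}y\|_2=\|M_n^{-1}\|$ satisfies $|y_i|^2\le8\omega_i$ for all $i$.*

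*Proof.* For $Q\subseteq[n]$, let $V(Q)$ be the Gram determinant of the rows outside $Q$. Define
$$Z=\sum_{|Q|=q}V(Q),\qquad Z_i=\sum_{|Q|=q,\ i\in Q}V(Q),\qquad\pi_i=Z_i/Z,\qquad\omega_i=\mathbb E[\pi_i\mid\mathcal G_i].$$
Then $\sum_i\pi_i=q$. We show that, with the stated probability, $\pi_i\le4\omega_i$ and $|y_i|^2\le2\pi_i$.

If $i\notin Q$, then $V(Q)$ equals $V(Q\cup\{i\})$ times the squared distance from $X_i$ to the span of the rows outside $Q\cup\{i\}$. Hence
$$Z=Z_i+Z_i'\,\|TX_i\|_2^2,$$
where $Z_i$, $Z_i'$ and $T$ depend only on the other rows, and $T^*T$ is a convex combination of orthogonal projections of rank $q+1$. By Lemma 2.3, $Z\ge\frac14\mathbb E[Z\mid\mathcal G_i]$ with probability at least $1-e^{-4H}$. In that case Jensen's inequality gives $\pi_i\le4Z_i/\mathbb E[Z\mid\mathcal G_i]\le4\omega_i$.

Next, write $(M_nM_n^*)^{-1}=U\operatorname{diag}(\mu_1,\dots,\mu_n)U^*$, where $\mu_1\ge\dots\ge\mu_n$ and $U$ is unitary with first column $y$. Put $\mu^R=\prod_{l\in R}\mu_l$. Jacobi's identity for complementary minors and the Cauchy–Binet formula give
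$$V(Q)=|\det M_n|^2\sum_{|R|=q}\mu^R|\det U_{Q,R}|^2.$$
For fixed $R$, Cauchy–Binet also gives $\sum_Q|\det U_{Q,R}|^2=1$ and $\sum_{Q\not\ni i}|\det U_{Q,R}|^2=1-\sum_{l\in R}|U_{il}|^2$. Therefore
$$\pi_i\ge|y_i|^2\,\frac{\sum_{R\ni1}\mu^R}{\sum_R\mu^R}\ge\frac{|y_i|^2}{1+\mu_1^{-1}\sum_{l>q}\mu_l}.\tag{7}$$
For the last step, replace the largest element of each $R\not\ni1$, which exceeds $q$, by $1$.

By interlacing and the negative second moment identity [18, Lemma A.4],
$$\sum_{l>q}\mu_l\le\sum_{l\le n-q}s_l\big((M_n)_{[n-q]}\big)^{-2}=\sum_{i\le n-q}\operatorname{dist}\big(X_i,\operatorname{span}\{X_j:j\le n-q,\ j\ne i\}\big)^{-2}.$$
By Lemma 2.3, all these distances are at least $1$ with probability at least $1-ne^{-4H}$. Since $\mu_1\ge n$, (7) then gives $|y_i|^2\le2\pi_i$. ∎

*Proof of Theorem 1.1.* Let $\mathcal I$ index the columns of $M_n^{-1}$ with $\ell^1$ norm at least $1/(2\eta)$, and let $\mathcal J$ index the rows with the same property. By Schur's test, deleting these rows and columns leaves a matrix of norm at most $1/(2\eta)$.

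Suppose $s_n(M_n)\le\eta$, and choose unit vectors $x,y$ with $x^*M_n^{-1}y=\|M_n^{-1}\|\ge1/\eta$. Then
$$\|M_n^{-1}\|\le\|M_n^{-1}\|\big(\tfrac12+\|x_{\mathcal J}\|_2+\|y_{\mathcal I}\|_2\big).$$
So $\|y_{\mathcal I}\|_2\ge1/4$ or $\|x_{\mathcal J}\|_2\ge1/4$. Transposition exchanges these two cases and preserves our hypotheses, so it suffices to treat the first. Outside the exceptional event of Lemma 4.7, it implies
$$\sum_i\omega_i\mathbf 1\{i\in\mathcal I\}\ge1/128.\tag{8}$$

Choose $v^{(i)}$, as a function of the rows other than $X_i$, with $\|v^{(i)}\|_1=1$ and $X_j\cdot v^{(i)}=0$ for $j\ne i$. The $i$th column of $M_n^{-1}$ is $v^{(i)}/(X_i\cdot v^{(i)})$. Thus $i\in\mathcal I$ exactly when $|X_i\cdot v^{(i)}|\le2\eta$.

Condition on the other rows, and apply Propositions 4.2 and 4.3 and Lemma 2.2. Since $F(2\eta)\le2F(\eta)$, we get
$$\mathbb E\big[\omega_i\mathbf 1\{i\in\mathcal I\}\big]\le C\big(e^{-2H}+H(\log n)F(\eta)\big)\,\mathbb E\omega_i+2e^{-4H}.$$
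Sum over $i$ and apply Markov's inequality to (8). This gives
$$\Pr(s_n(M_n)\le\eta)\le CH^2(\log n)F(\eta)+CHe^{-2H}+Cne^{-4H}\le H^3F(\eta)+e^{-H}.\qquad∎$$

## 5. Proof of Theorem 1.6

The proof has four steps. The first two adapt the use of dissociated sets in Tao and Vu [16]. The third removes sparse vectors, and the fourth is a volume comparison.

We have $\varphi_r(v)=\varphi_1(v/r)$ and $W_r(v,I)=W_1(v/r,I)$. In Steps 1–3 we may therefore take $r_0=1$.

**Step 1: Dissociated sets are small.** Call $D\subseteq[n]$ *dissociated* if $|\sum_{j\in D}\zeta_jv_j|>1/n$ for every nonzero $\zeta\in\{0,\pm1\}^D$.

Fix such a set. Let the $\zeta_j$ be independent, equal to $0$ with probability $2/3$ and to each of $\pm1$ with probability $1/6$. With $\tau=n^{-2}$, the Fourier transform of the Gaussian gives
$$\int_{\mathbb C}\tau^2e^{-\pi\tau^2|\theta|^2}\prod_{j\in D}\frac{2+\cos2\pi f_j(\theta)}3\,d\theta=\mathbb E\exp\Big(-\pi\tau^{-2}\Big|\sum_{j\in D}\zeta_jv_j\Big|^2\Big).$$
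The right side is at most $(2/3)^{|D|}+e^{-\pi n^2}\le2(2/3)^{|D|}$. On the left, the product is positive everywhere and at least $e^{-Cm^2}$ on $S_1$. So the left side is at least $n^{-4}e^{-\pi-Cm^2-2H}$. It follows that $|D|\le t$ once $C_1$ is large enough.

**Step 2: Bounding the dimension.** Put $J=\lceil16m^2t^3\rceil$. Choose $D_1,\dots,D_{J+1}$ in turn, each a maximal dissociated subset, possibly empty, of the indices not yet used. Let $I_0=[n]\setminus(D_1\cup\dots\cup D_J)$.

By maximality, for every $i\in I_0$ and $l\le J+1$ there are coefficients $\zeta_{ij}\in\{0,\pm1\}$ with
$$\Big|v_i-\sum_{j\in D_l}\zeta_{ij}v_j\Big|\le\frac1n.\tag{9}$$
When $i\in D_l$, this is trivial.

Let $\theta\in S_1$. The sets $D_l$ are disjoint, so some $l\le J$ satisfies $\|f(\theta)_{D_l}\|_1\le m\sqrt{t/J}\le1/(4t)$. Using (9) for this $l$, we find
$$|f_i(\theta)|\le\frac1{4t}+\frac1n\le\frac1{3t}\qquad\text{for all }i\in I_0.$$
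Now use (9) for $l=J+1$, recalling that $D_{J+1}\subseteq I_0$. For $i\in I_0$ it gives
$$\Big|p_i(\theta)-\sum_{j\in D_{J+1}}\zeta_{ij}p_j(\theta)\Big|\le\frac1n+\frac{t+1}{3t}<1.$$
The left side is an integer, so it vanishes. The coefficients do not depend on $\theta$. Hence $\dim W_1(v,I_0)\le|D_{J+1}|\le t$.

**Step 3: Removing sparse vectors.** Start from $I=I_0$. While $W_1(v,I)$ contains a nonzero vector with fewer than $s$ nonzero coordinates, delete its support from $I$. Each deletion lowers the dimension, so there are at most $t$ deletions. At the end,
$$|I^c|\le Jt+st\le CH^5+\frac n{3H}\le\frac n{2H}.$$
Thus $(I,W_1)$ is admissible. For $r\ge1$ the space $W_r$ is a rational subspace of $W_1$, so $(I,W_r)$ is admissible too.

**Step 4: Comparing volumes.** Fix $r\ge r_0$ and rescale so that $r=1$. Write $W=W_1$, $k=\dim W\in[1,t]$, $d=d(v,W)$ and $\Gamma=W\cap\mathbb Z^I$.

Choose $\theta_1,\dots,\theta_k\in S_1$ such that the vectors $w_j=p(\theta_j)_I$ form a basis of $W$. Let $\psi:W\to\mathbb C$ be the real-linear map with $\psi(w_j)=\theta_j$. The $\Gamma$-translates of the parallelepiped $\{\sum c_jw_j:|c_j|\le1/2\}$ cover $W$. So it contains a measurable fundamental domain $\mathcal P$ for $\Gamma$, of volume $h(W)$.

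Consider
$$\mathcal X=\{(\theta+\psi(x),\ p(\theta)_I+x):\theta\in S_1,\ x\in\mathcal P\}\subseteq\mathbb C\times W.$$
Every point of $W$ is uniquely $w+x$ with $w\in\Gamma$ and $x\in\mathcal P$. The section of $\mathcal X$ over that point is a translate of $\{\theta\in S_1:p(\theta)_I=w\}$. Summing over $w$ and integrating over $x$, we get
$$\operatorname{vol}(\mathcal X)=\varphi_1(v)\,h(W).\tag{10}$$

By the triangle inequality, every $(\theta',y)\in\mathcal X$ satisfies
$$|\theta'|\le k+1,\qquad\|\operatorname{Re}(\theta'v_I)-y\|_2\le(k+1)m.$$
Let $z$ be the component of $v_I$ orthogonal to $W+iW$. Then $\|z\|_2=d$ and $\|\operatorname{Re}(\theta'z)\|_2\le(k+1)m$.

One of $\operatorname{Re}z$ and $\operatorname{Im}z$ has norm at least $d/\sqrt2$. If $d>0$, each line parallel to the corresponding axis therefore meets the set of possible $\theta'$ in length at most $3(k+1)m/d$. In all cases this set has area at most $C'(k+1)^2m/(1+d)$, with $C'$ absolute.

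For each $\theta'$, the point $y$ lies in a $k$-dimensional ball of radius $(k+1)m$, whose volume is at most $(C'm\sqrt k)^k$. Hence, for an absolute constant $C''$,
$$\operatorname{vol}(\mathcal X)\le\frac{(C''m\sqrt t)^{k+1}}{1+d}\le\frac{t^{k+1}}{1+d},$$
provided $C_1\ge4K(C'')^2$. Together with (10), this proves (3). ∎
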